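# Determination of homoclinic orbit actions in analytic chaotic systems: Optimal information reduction

Claude

*Autonomous unpublished manuscript*

## Abstract

Semiclassical sums over homoclinic orbits require exponentially many classical actions. Li and Tomsovic estimated that all actions up to excursion length $N$ follow, to a tolerance $\delta$, from a set of phase-space cell areas that grows as a power of $N/\delta$. Here it is proved that $O(\log^2(N/\delta))$ areas suffice for any compact family of real-analytic horseshoes. The reason is that the actions of the orbits of length at most $d$ fix those of all longer orbits, with an error per step of order $\exp(-c\,2^{d/2})$. The reduction is optimal. Among the analytic maps near any given horseshoe, no list of $o(\log^2(N/\delta))$ orbits suffices, and the actions contain of order $\log^3(N/\delta)$ bits.

## I. INTRODUCTION

Semiclassical theories of chaotic systems express quantum quantities as sums over special classical orbits, such as periodic orbits for spectra [1] and homoclinic orbits for wave packet correlations [2]. Each action enters as a phase and must be known to a tolerance $\delta\ll\hbar$. Since the number of orbits grows exponentially with their length $N$, it is natural to ask how much independent information the actions contain.

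Li and Tomsovic [3] decomposed every homoclinic action of a horseshoe exactly into two primary actions and cell areas bounded by stable and unstable manifolds. Discarding the small cells, they estimated the required depth $d$ of the cell partition and the number of cells as

$$d\simeq\frac1{\mu_1}\log\frac{NA}{2\delta},\qquad 2^d\sim\Big(\frac{NA}{2\delta}\Big)^{\log 2/\mu_1}.\tag{1}$$

Here $A$ is the area of a leading cell and $\mu_1$ is the slow scaling exponent. They later obtained expansions with exponentially small errors for arbitrary trajectory segments [4].

The use of finitely many orbits has also been studied through finite Livšic theorems [5,6], marked length spectra [7], and periodic data rigidity [8]. To the author's knowledge, the errors in such results decay at best exponentially with orbit length, which again requires algebraically many orbits. Analyticity is known to accelerate cycle expansions [9], but these concern sums over orbits rather than individual actions.

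This article shows that for analytic maps Eq. (1) can be replaced by

$$d=2\log_2\log(N/\delta)+O(1),\qquad 2^d=O\big(\log^2(N/\delta)\big),\tag{2}$$

and that this order cannot be lowered. The cells just beyond this depth are far larger than $\delta$. They need not be supplied because the shallower cells determine them.

Several ingredients have known antecedents. Florio and Leguil [10], using an idea of Otal [11], showed that equality of *all* periodic lengths forces a smooth conjugacy between horseshoes of contact flows. De la Llave [12] proved analytic conjugacy for low-dimensional Anosov systems with equal periodic exponents. Passing from regularity along two families of curves to joint regularity goes back to Bernstein and Siciak [13] and to Journé [14], with a Cantor set version in [15]. The contribution here is a finite-data form of that passage, combined with a Newton iteration driven by the actions.

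The article proceeds as follows. Sec. II describes the horseshoes and Sec. III their relative actions. Sec. IV develops interpolation on grids of homoclinic points. Sec. V contains the two central results, the reduction (Secs. V A and V B) and its optimality (Sec. V C). Two supporting arguments are placed in the appendices.

## II. BASIC CONCEPTS

An *analytic horseshoe* consists of a map $M$ and a generating function $F$. Both are holomorphic near a compact set $\Lambda\subset\mathbb R^2\subset\mathbb C^2$, are real at real points, and satisfy

$$M^*\alpha-\alpha=dF,\qquad \alpha=p\,dq.\tag{3}$$

The set $\Lambda$ is invariant and uniformly hyperbolic. It carries a fixed coding $\cdots s_{-1}.s_0s_1\cdots$ that conjugates $M$ to the full shift on $\{0,1\}$. The fixed point $\overline0.\overline0$ is called $x$. Tildes mark the objects of a second horseshoe, and $\Psi:\Lambda\to\tilde\Lambda$ matches points with equal codes.

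Fix a horseshoe $(M_*,F_*)$ and a bounded complex neighborhood $\Omega$ of $\Lambda_*$ on whose closure the pair is holomorphic. Let $\mathcal C_\eta$ consist of the real holomorphic pairs that obey Eq. (3) and lie within $\eta$ of $(M_*,F_*)$ on $\Omega$. For small $\eta$ the coded horseshoe persists with uniform hyperbolicity constants, and $|\Psi-\mathrm{id}|\le C\eta$ for any two members [16].

A family is *compact* if every sequence in it has a subsequence converging to a member, uniformly on a complex neighborhood of that member's horseshoe, with the codes given by continuation. By Montel's theorem $\mathcal C_\eta$ is compact. Below, $C$, $c$, and $\theta<1$ denote positive constants, and $\asymp$ means equality up to bounded factors.

Write $B_r=\{|q|<r,\ |p|<r\}\subset\mathbb C^2$. Let $U_y$ and $S_y$ be the complex local unstable and stable manifolds of $y\in\Lambda$, of a fixed small size. Each $z\in\Lambda$ has a canonical chart $B_{r_0}$, with $r_0<1$, in which $U_z$ and $S_z$ are the axes. For $y$ near $z$, the curves $U_y$ and $S_y$ are graphs $p=\phi_y(q)$ and $q=\psi_y(p)$. The point $U_y\cap S_{y'}$ has the past of $y$ and the future of $y'$.

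If the pasts of $y$ and $y'$ agree for exactly $j$ symbols, bounded distortion (App. A) gives

$$|\phi_y(q)-\phi_{y'}(q)|\asymp\lambda_j(y)\equiv\big\|DM^j|_{E^s(M^{-j}y)}\big\|,\qquad |q|<r_0.\tag{4}$$

Here $\lambda_j\le C\theta^j$ and $\lambda_{j+i}\ge\theta_0^{\,i}\lambda_j$ for some $\theta_0\in(0,1)$. Up to bounded factors, $\lambda_j$ depends only on the last $j$ past symbols. The same statements hold for $\psi$ and futures.

For small $\rho$, define the *box*

$$R(z,\rho)=\{y\in\Lambda\text{ near }z:\ |\phi_y(0)|\le\rho,\ |\psi_y(0)|\le\rho\}.$$

A box contains all intersections of the curves through its points. By Eq. (4), these curves obey $|\phi|,|\psi|\le\kappa\rho$ for a constant $\kappa$, and the box contains $\Lambda\cap B_{\rho/\kappa}$.

## III. RELATIVE ACTIONS

A binary word $w$ of length $|w|$ labels the homoclinic orbit $\overline0w\overline0$. For any point $y$ of this orbit, the relative action is

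$$\mathcal F(w)=\mathcal F(y)=\sum_{j\in\mathbb Z}\big[F(M^jy)-F(x)\big].\tag{5}$$

Points whose codes agree for $i$ steps in both directions are at most $C\theta^i$ apart. It follows that

$$|\mathcal F(w)|\le C|w|,\qquad |\mathcal F(u0^Lv)-\mathcal F(u)-\mathcal F(v)|\le C\theta^{L/2},\tag{6}$$

the second bound by cutting the sum in the middle of the block of zeros.

A local form of the MacKay-Meiss-Percival principle [17] is needed. For curves $U$ and $S$ through homoclinic points in a chart, put

$$\Theta_U=\int_0^q\phi+c_U,\qquad \Theta_S=qp-\int_0^p\psi+c_S.$$

Then

$$p\,dq-d\Theta_U=[p-\phi(q)]\,dq,\qquad p\,dq-d\Theta_S=-[q-\psi(p)]\,dp.\tag{7}$$

By Eq. (3), the part $j<0$ of the sum (5) is a primitive of $\alpha$ along $U$. Likewise, minus the part $j\ge0$ is a primitive along $S$. In the chart $\alpha=p\,dq+dG$ for some $G$. Choose $c_U$ and $c_S$ so that the two primitives equal $\Theta_U+G$ and $\Theta_S+G$. At $y=U\cap S$ this gives

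$$(\Theta_U-\Theta_S)(y)=\mathcal F(y),\qquad d(\Theta_U-\Theta_S)(y)=0.\tag{8}$$

Thus the action is a critical value. Also, the signed area of a curvy parallelogram is the alternating sum of the actions at its corners.

## IV. GRIDS OF HOMOCLINIC POINTS

### A. Spacing of the manifolds

In a bidisc $B_r$ with $\rho/r$ small, call a holomorphic graph $p=\phi(q)$ with $|\phi|\le\kappa\rho$ *horizontal*. Define *vertical* graphs similarly. A horizontal and a vertical curve cross exactly once. A set of $m$ horizontal curves is *spread* if

$$\prod_{i'\ne i}|\phi_i(q)-\phi_{i'}(q)|\ge\kappa^{-m}\rho^{m-1}\quad\text{for all }i\text{ and }q,\tag{9}$$

and likewise for vertical curves. One spread set of each kind forms an *$m$-grid*, whose crossings are its *nodes*.

Let $\mathcal N_k$ be the set of points whose symbols vanish outside $[-k,k)$. Every box $R(z,\rho)$ contains the nodes of an $m$-grid of invariant curves, with these nodes in $\mathcal N_k$ and

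$$k\le\log_2m+C\log(1/\rho).\tag{10}$$

To see this, take the first $j$ with $\lambda_j(z)\le c\rho$, and let $a$ be the last $j$ past symbols of $z$. For $m=2^l$, use the pasts $\overline0ua$ with $u\in\{0,1\}^l$. For each $u$, there are $2^{l-i-1}$ others that agree with it for exactly $i$ further symbols. Since $\sum_i i\,2^{l-i-1}\le m$, Eq. (4) bounds the product in Eq. (9) below by $(c\rho)^{m-1}\theta_0^m$. For other $m$, discard curves from the next power of two. Each discarded factor is $O(\rho)$, so Eq. (9) holds after $\kappa$ is enlarged. Futures are treated identically.

### B. Propagation of small values

Let $h$ be holomorphic on a horizontal curve, with $|h|\le b$. Suppose $|h|\le e$ at the crossings with $m$ spread vertical curves. Then on the part of the curve in $B_s$, for $\kappa\rho\le s\le r/4$,

$$|h|\le C^m\big[e(s/\rho)^m+b(s/r)^m\big],\tag{11}$$

where $C$ depends only on $\kappa$.

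Indeed, the curves have small slopes, so the abscissas $q_j$ of the crossings obey $\prod_{j'\ne j}|q_j-q_{j'}|\ge C^{-m}\rho^{m-1}$. The first term therefore bounds the Lagrange interpolant. With $W(q)=\prod_j(q-q_j)$, the second bounds the remainder

$$\frac1{2\pi i}\oint_{|t|=r/2}\frac{W(q)\,h(t)}{W(t)(t-q)}\,dt.$$

Now let $h$ be holomorphic on $B_r$, with $|h|\le b$, and let $|h|\le e$ on the nodes of an $m$-grid. Apply Eq. (11) along the horizontal curves, and then repeat the interpolation along the lines $q=\text{const}$. This gives

$$|h|\le C^m(s/\rho)^m\big[e(s/\rho)^m+b(s/r)^m\big]\quad\text{on }B_s.\tag{12}$$

Taking $e=0$, $s=\kappa\rho$ small, and $m\to\infty$ yields a *uniqueness property*: a holomorphic function that vanishes on $\Lambda$ near $z$ vanishes near $z$.

### C. Joining functions given on separate curves

*Consider a family of horizontal and vertical curves $\gamma$ in $B_r$ that contains an $m$-grid. Let each curve carry a holomorphic function $f_\gamma$ with $|f_\gamma|\le b$. Suppose the two values at every crossing differ by at most $b(\rho/r)^m$. Then there is a holomorphic $g$ on $B_{r/2}$ such that, for every curve in the family,*

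$$|g|\le C^mb\,(r/\rho)^{2m}\ \text{ on }B_{r/2},\qquad |g-f_\gamma|\le C^mb\,(\rho/r)^m\ \text{ on }\gamma\cap B_{2\kappa\rho}.\tag{13}$$

The proof uses the classical kernel of Weil's integral formula [18]. Rescale so that $r=b=1$. Let the grid consist of curves $U_i$ and $S_j$, with nodes $z_{ij}$, and set

$$V=\prod_j[q-\psi_j(p)],\qquad W=\prod_i[p-\phi_i(q)].$$

Let $\Gamma(\zeta,\zeta')$ be the determinant whose rows are the averages of $\nabla V$ and $\nabla W$ over the segment from $\zeta'$ to $\zeta$.

For two distinct nodes both rows annihilate $\zeta-\zeta'$, so $\Gamma=0$. On the diagonal $\Gamma$ equals $J=V_qW_p-V_pW_q$, and Eq. (9) gives $|J(z_{ij})|\ge C^{-m}\rho^{2m-2}$. If both arguments have $|q|\le s$ and $|p|\le t$, with $\kappa\rho\le s,t\le\frac12$, the product rule gives

$$|\Gamma|\le C^m(st)^{m-1}.\tag{14}$$

Consequently

$$I[a]=\sum_{i,j}a_{ij}\frac{\Gamma(z_{ij},\cdot)}{J(z_{ij})}\quad\text{obeys}\quad I[a](z_{ij})=a_{ij},\quad |I[a]|\le C^m\Big(\frac{st}{\rho^2}\Big)^{m-1}\max|a_{ij}|.\tag{15}$$

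Let $a^U$ and $a^S$ be the node values of the horizontal and vertical functions, and put $g=I[a^U]$. The first bound in Eq. (13) follows.

The second bound rests on cancellations in the sum. Along $U_i$ one has $dV/dq=J/W_p$, so the residue theorem gives

$$g(\zeta')=\sum_i\frac1{2\pi i}\oint_{U_i\cap\{|q|=1/2\}}\frac{f_{U_i}\,\Gamma(\cdot,\zeta')}{W_p\,V}\,dq.\tag{16}$$

On these contours $|V|\ge4^{-m}$ and $|W_p|\ge\kappa^{-m}\rho^{m-1}$. For $\zeta'$ in the horizontal strip $|q|\le\frac12$, $|p|\le\kappa\rho$, Eq. (14) gives $|\Gamma|\le C^m\rho^{m-1}$. Hence $|g|\le C^m$ on that strip.

By symmetry $|I[a^S]|\le C^m$ on the vertical strip. Since $|a^U-a^S|\le\rho^m$, Eq. (15) gives $|I[a^U-a^S]|\le C^m$ there too. Thus $|g|\le C^m$ on both strips.

Finally, apply Eq. (11) three times. The function $g-f_{U_i}$ vanishes at $m$ nodes, so Eq. (13) holds on each $U_i$. For any vertical $S$ in the family, $g-f_S$ is then at most $C^m\rho^m$ at the crossings with the $U_i$, so Eq. (13) holds on $S$. The crossings with the $S_j$ give it in turn for every horizontal curve.

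## V. DETERMINATION OF HOMOCLINIC ACTIONS

For two horseshoes, write

$$D(w)=\tilde{\mathcal F}(w)-\mathcal F(w),\qquad \Delta_d=\max_{|w|\le d}|D(w)|.$$

The first central result is the following.

*For every compact family of analytic horseshoes there are constants $c,C>0$ such that any two members satisfy*

$$\boxed{\,|D(w)|\le C|w|\Big[\Delta_d^{1/3}+\exp\big(-c\,2^{d/2}\big)\Big]\,}\tag{17}$$

*for all $d\ge1$ and all words $w$.*

Sec. V A proves this for nearby maps, and Sec. V B removes that restriction.

### A. Nearby horseshoes

Let both maps lie in $\mathcal C_\eta$. The parameters are chosen in this order: $\rho$ small, then $n_0$ large, then $\eta$ small.

For $n\ge n_0$, the notation $X\lesssim Y$ means $|X|\le C^nY$, with $C$ independent of both $\rho$ and $n$. Factors depending only on $\rho$ are absorbed by increasing $n_0$. Only finitely many such constants $C$ occur, and $\rho$ is taken so small that all are below $\rho^{-1/20}$. Put $\nu=\rho^{n_0/10}$.

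Call $\mathrm P_n$ the statement that every local manifold $\gamma=U_z$ or $S_z$ carries a holomorphic map $H_\gamma:\gamma\to\mathbb C^2$ with

$$|H_\gamma-\mathrm{id}|\le1\ \text{ on }\gamma,\qquad |H_\gamma-\Psi|\le\rho^n\ \text{ on }\gamma\cap\Lambda.\tag{18}$$

For small $\eta$, the identity satisfies $\mathrm P_{n_0}$. The four steps below show that $\mathrm P_n$ implies $\mathrm P_{n+1}$ provided

$$\Delta_{2k}\le\rho^{2n},\qquad k=\lceil\log_2n\rceil+k_0(\rho).\tag{19}$$

By Eq. (10), $k_0$ can be chosen so that every box used below contains $m$-grids with nodes in $\mathcal N_{k-1}$ for all $m\le320n$.

**Step 1: One approximate conjugacy in each box.** Fix $z$. For $n_0<i\le n$, apply Eq. (13) with $m=i$ to the components of $H_\gamma$, using all curves through $R(z,\rho)$. This gives maps $H^{(i)}$ on $B_{r_0/2}$ that are bounded by $C^i\rho^{-2i}$ and lie within $C^i\rho^i$ of $\Psi$ on the box. Set $H^{(n_0)}=\mathrm{id}$.

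Put $r=\rho^{7/8}$. Equation (12), with $m=3i$ and outer radius $r_0/2$, gives on $B_{2r}$

$$|H^{(i+1)}-H^{(i)}|\le C^i\rho^{-3i/8}\big[\rho^{5i/8}+\rho^{-2i-2+21i/8}\big]\le 2C^i\rho^{i/4-2}.\tag{20}$$

Summing over $i$, the map $H=H^{(n)}$ satisfies

$$|H-\mathrm{id}|\le\nu\ \text{ on }B_{2r},\qquad H-\Psi\lesssim\rho^n\ \text{ on }R(z,\rho).\tag{21}$$

In particular, $DH$ is close to the identity matrix on $B_r$. Write $H=(Q,P)$ in the chart at $z$. The corresponding curves of $\tilde M$ are graphs $\tilde\phi$ and $\tilde\psi$ of small slope in the same chart.

Along any $U$ through the box, $P-\tilde\phi(Q)$ is bounded, and it is $\lesssim\rho^n$ at the points of the box. The same holds for $Q-\tilde\psi(P)$ along $S$. Equation (11) with $m=8n$ gives

$$P-\tilde\phi(Q)\lesssim\rho^n\ \text{ on }U\cap B_{2\kappa\rho},\qquad Q-\tilde\psi(P)\lesssim\rho^n\ \text{ on }S\cap B_{2\kappa\rho}.\tag{22}$$

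**Step 2: The actions square the error.** On each curve through a homoclinic point of the box, define $f_\gamma=\tilde\Theta_\gamma\circ H-\Theta_\gamma$. The stationarity in Eq. (8) implies, at $y=U\cap S$,

$$f_U(y)-f_S(y)=D(y)+O\big(|H(y)-\Psi(y)|^2\big).\tag{23}$$

Restrict for now to the curves through $\mathcal N=\mathcal N_k\cap R(z,\rho)$. Their crossings belong to $\mathcal N$, so Eqs. (19) and (21) make the mismatch $\lesssim\rho^{2n}$. Also $|f_\gamma|\le Ck$. Equation (13) on $B_r$, with $m=16n$, gives a function $g\lesssim\rho^{-4n}$ such that $g-f_\gamma\lesssim\rho^{2n}$ on $\gamma\cap B_{2\kappa\rho}$.

Define a one-form $\sigma$ and a vector field $X=(X_Q,X_P)$ by

$$\sigma=P\,dQ-p\,dq-dg=X_Q\,dP-X_P\,dQ.\tag{24}$$

Equation (7) gives the exact relations

$$\sigma|_U=[P-\tilde\phi(Q)]\,dQ+d(f_U-g),\qquad \sigma|_S=-[Q-\tilde\psi(P)]\,dP+d(f_S-g).\tag{25}$$

Let $y\in\mathcal N$ and $\xi=\Psi(y)-H(y)$. Since $\Psi(y)$ lies on both curves of $\tilde M$,

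$$P-\tilde\phi(Q)=\tilde\phi'\xi_Q-\xi_P+O(|\xi|^2),\qquad -[Q-\tilde\psi(P)]=\xi_Q-\tilde\psi'\xi_P+O(|\xi|^2).$$

By Eq. (22) and Cauchy's estimate, $dP=\tilde\phi'\,dQ$ along $U$ and $dQ=\tilde\psi'\,dP$ along $S$, with errors $\lesssim\rho^n$ at $y$. Cauchy's estimate also gives $d(f_\gamma-g)\lesssim\rho^{2n}$ there.

On both tangent directions, therefore, $\sigma$ equals $\xi_Q\,dP-\xi_P\,dQ$ up to an error $\lesssim\rho^{2n}$. The two directions are uniformly transverse, so $X(y)-\xi\lesssim\rho^{2n}$.

In particular $X\lesssim\rho^n$ on $\mathcal N$, while $X\lesssim\rho^{-4n}$ on $B_{r/4}$. Equation (12) with $m=40n$ yields

$$X\lesssim\rho^n(s/\rho)^{80n}\quad\text{on }B_s.\tag{26}$$

For $s_1=\rho^{159/160}$ this is $\lesssim\rho^{n/2}$. Hence $H_z^+=H+X$ is within $2\nu$ of the identity on $B_{s_1}$, and $H_z^+-\Psi\lesssim\rho^{2n}$ on $\mathcal N$.

**Step 3: From short orbits to all orbits.** The defect

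$$E_z=H^+_{Mz}\circ M-\tilde M\circ H^+_z$$

is bounded on $B_{cs_1}$. It is $\lesssim\rho^{2n}$ on $\mathcal N_{k-1}\cap R(z,c\rho)$, because $\Psi$ is a conjugacy. Here $c$ is small and independent of $\rho$. Equation (12) with $m=320n$ gives $E_z(z)\lesssim\rho^{2n}$. The same argument gives $H_z^+(y)-H_y^+(y)\lesssim\rho^{2n}$ for $y\in R(z,c\rho)$.

For any $y\in\Lambda$, the points $H^+_{M^jy}(M^jy)$ thus form a pseudo-orbit of $\tilde M$ with jumps $\lesssim\rho^{2n}$. It stays within $O(\nu)$ of the orbit of $\Psi(y)$. Hyperbolicity makes the linearized orbit equation boundedly invertible on bounded sequences, and the quadratic remainder can be absorbed because $\nu$ is small. The distance to the true orbit is therefore at most a constant times the largest jump. It follows that

$$H_z^+-\Psi\lesssim\rho^{2n}\quad\text{on all of }R(z,c\rho).\tag{27}$$

**Step 4: Restoring the domain.** Choose $j=O(\log(1/\rho))$ so that $M^{-j}U_z$ lies in $B_{c\rho/\kappa}$ about $M^{-j}z$. On $U_z$ define

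$$H^{\rm new}_{U_z}=\tilde M^j\circ H^+_{M^{-j}z}\circ M^{-j}.$$

Let $L_0$ be a Lipschitz constant of the maps and their local inverses. The intermediate iterates stay within $CL_0^j(\nu+j\eta)$ of those under $M$. For large $n_0$ and small $\eta$, the new map is therefore well defined and within $1$ of the identity.

By Eq. (27), its error on $\Lambda\cap U_z$ is at most $L_0^jC^n\rho^{2n}\le\rho^{n+1}$. Reversing time treats $S_z$. This proves $\mathrm P_{n+1}$ on the original curves and with the original bound, so no losses accumulate.

**The actions of long orbits.** If Eq. (19) holds for $n$, it holds for all smaller indices, and so $\mathrm P_n$ holds. Equation (26) gives $\sigma\lesssim\rho^n$ on $B_{2\kappa\rho}$.

Equations (22), (23), and (25) are valid for the curves through every homoclinic point of the box, however long its code. By Eqs. (22) and (25), $f_\gamma-g$ is constant along each such curve in $B_{2\kappa\rho}$, up to an error $\lesssim\rho^n$. By Eq. (23), the alternating sum of $D$ over the corners of any parallelogram in the box is then $\lesssim\rho^n$.

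Choose $\ell=\ell(\rho)$ so that points agreeing with $z$ on $[-\ell,\ell)$ lie in $R(z,\rho)$, and take $k_0>\ell$. For $|a|=2\ell$ and arbitrary words $u,v$,

$$D(uav)-D(ua)-D(av)+D(a)\lesssim\rho^n.\tag{28}$$

Taking $v$ to be one symbol and removing the symbols of $w$ one at a time gives

$$|D(w)|\le|w|\,(2\Delta_{2\ell+1}+C^n\rho^n)\le|w|\,\rho^{2n/3}.$$

Given $d$, take the largest $n\ge n_0$ with $2k\le d$ and $\rho^{2n}\ge\Delta_d$. Then either $\rho^{2n+2}<\Delta_d$ or $n\ge c\,2^{d/2}$, and Eq. (17) follows. If no such $n$ exists, the bracket in Eq. (17) is bounded below and Eq. (6) suffices.

The argument used a bound on the generating functions, but not their closeness to each other.

### B. Information reduction

Suppose Eq. (17) failed on a compact family. Then there would be pairs $M_i,\tilde M_i$, depths $d_i$, and words violating it with $C=i$ and $c=1/i$. By Eq. (6), $\Delta_{d_i}\to0$ and $d_i\to\infty$. Along a subsequence the pairs converge to horseshoes $M$ and $\tilde M$, all of whose actions agree.

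By App. B, these limits are conjugate near $\Lambda$ through a holomorphic canonical map $H$. The Cantor set $\Lambda$ has small neighborhoods made of disjoint simply connected pieces, on which $H^*\alpha-\alpha=dG$ for some $G$.

The maps $\hat M_i=H^{-1}\tilde M_iH$ have the bounded generating functions $\tilde F_i\circ H+G-G\circ\hat M_i$, so their actions equal those of $\tilde M_i$. Both $M_i$ and $\hat M_i$ converge to $M$ on a fixed complex neighborhood of $\Lambda$. For large $i$, Sec. V A applies to them with fixed constants, a contradiction. This proves Eq. (17).

Now put $\varepsilon=\delta/N$. Choose the least $d$ with $C\exp(-c\,2^{d/2})\le\varepsilon/2$, which gives Eq. (2). Record the actions of the $2^{d-1}$ homoclinic orbits with $|w|\le d$, to accuracy $\frac12(\varepsilon/2C)^3$. By Eq. (17), *any member of the family that fits this table reproduces every action with $|w|\le N$ to within $\delta$.*

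The table has $O(\log^2(1/\varepsilon))$ entries of $O(\log(1/\varepsilon))$ bits each. The list of orbits is the same for every member of the family.

The table can equally be given as areas. For the tangles of [3], the exact decomposition of that work writes each entry in terms of the two primary actions and $O(d^2)$ cells from the first $d-3$ levels of the partition trees. These levels contain $O(\log^2(N/\delta))$ cells in all.

### C. Optimality

The second central result is the following.

*Fix any analytic horseshoe and any small $\eta>0$. There are $c,C>0$ such that, for small $\varepsilon=\delta/N$ and $N\ge C\log(1/\varepsilon)$:*

1. *For every list of fewer than $c\log^2(1/\varepsilon)$ homoclinic orbits, two members of $\mathcal C_\eta$ have identical actions on the list, yet differ by more than $2\delta$ on some word of length at most $N$.*
2. *There are $\exp[c\log^3(1/\varepsilon)]$ members of $\mathcal C_\eta$, any two of which differ by more than $2\delta$ on some such word.*

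The second statement shows that any encoding of the actions to accuracy $\delta$ needs of order $\log^3(1/\varepsilon)$ bits, matching Sec. V B.

The proof constructs perturbations that move many actions independently. Let $Z\subset\Lambda_*$ be the set with $s_{-\ell}=\dots=s_{\ell-1}=1$, for a fixed large $\ell$. As in Sec. IV A, the pasts $\overline0u1^\ell$ and futures $1^\ell v\overline0$, with $u,v\in\{0,1\}^l$, form an $m$-grid with $m=2^l$. Call its nodes $y_{uv}$.

Near $Z$, let $L_{uv}$ be the multiple of

$$\prod_{u'\ne u}[p-\phi_{u'}(q)]\ \prod_{v'\ne v}[q-\psi_{v'}(p)]$$

that equals $1$ at $y_{uv}$. Set $L_{uv}=0$ near $\Lambda_*\setminus Z$. By Eq. (9), $|L_{uv}|\le C^m$ on a fixed complex neighborhood of $\Lambda_*$.

Select the $m^2/4$ pairs for which $u$ begins with $1$ and $v$ ends with $1$. If an earlier iterate of a selected node lies in $Z$, its past is $\overline0u''1^\ell$ with $u''\in\{0,1\}^l$ beginning with $0$. Every selected $L_{uv}$ vanishes there. Later iterates are handled by their futures. For selected pairs, therefore,

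$$\sum_jL_{uv}(M_*^jy_{u'v'})=\delta_{uu'}\delta_{vv'}.\tag{29}$$

Compact real sets are polynomially convex, so the Oka-Weil theorem applies in its quantitative form [18,19]. It states that holomorphic functions bounded by $1$ on a given neighborhood of such a set are within $C\theta^k$ of polynomials of degree $k$, on a smaller neighborhood, with uniform constants.

Hence there are real polynomials $h_{uv}$ of degree $O(m)$ within $e^{-m}$ of $L_{uv}$ on a fixed neighborhood of $\Lambda_*$. On a fixed large ball, $h_t=\sum t_{uv}h_{uv}$ then obeys $|h_t|\le e^{Km}|t|_\infty$ for a constant $K>0$.

Let $\Phi_t^\tau$ be the Hamiltonian flow of $h_t$, and set

$$M_t=M_*\circ\Phi_t^1,\qquad F_t=F_*\circ\Phi_t^1+\int_0^1(p\,\partial_ph_t-h_t)\circ\Phi^\tau_t\,d\tau.$$

In the first variation of Eq. (5), the terms from the displacement of the orbit telescope by Eq. (3). What remains is $-\sum_j[h_t(M_*^jy)-h_t(x)]$. Let $\mathbf F(t)$ be the vector of selected actions. By Eq. (29), $D\mathbf F(0)$ is within $Cm^2(l+\ell)e^{-m}$ of minus the identity, in the maximum norm.

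Hyperbolic orbits continue holomorphically to complex $t$ with $|t|_\infty<ce^{-Km}$, and there $|\mathbf F|_\infty\le C(l+\ell)$. By Cauchy's estimate, $D\mathbf F$ varies by at most $C(l+\ell)e^{-Km}$ on the real cube $|t|_\infty\le e^{-3Km}$. For large $m$ this cube gives members of $\mathcal C_\eta$, and on it

$$|\mathbf F(t)-\mathbf F(t')|_\infty\ge\tfrac12|t-t'|_\infty.\tag{30}$$

Choose the largest $m=2^l$ with $e^{-3Km}\ge\varepsilon^{1/4}$, so that $m\asymp\log(1/\varepsilon)$. For a list of fewer than $m^2/4$ orbits, the Borsuk-Ulam theorem gives antipodal points on the boundary of the cube with equal listed actions. The cube also contains at least $\varepsilon^{-m^2/16}$ points at mutual distances of at least $2\varepsilon^{1/2}$. In both cases, Eq. (30) gives for each pair a selected word $w$ with $|D(w)|\ge\varepsilon^{1/2}$.

It remains to repeat this word. Take $L=O(\log(1/\varepsilon))$ so that the second bound in Eq. (6) is at most $\varepsilon$, and put $j=\lfloor N/(|w|+L)\rfloor\ge1$. For small $\varepsilon$,

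$$|D((w0^L)^j)|\ge j\,(\varepsilon^{1/2}-2\varepsilon)>2N\varepsilon=2\delta.$$

This proves both statements.

### D. Example

The area-preserving Hénon map $(q,p)\mapsto(a-q^2-p,\,q)$ satisfies Eq. (3) with $F=-qp-\frac23q^3$. It has a hyperbolic complete horseshoe for $a>5+2\sqrt5$ [20]. The results therefore cover any compact range of such $a$, together with all sufficiently small analytic area-preserving perturbations.

For $a=10$, Ref. [3] gives $\mu_1\approx1.483$, so Eq. (1) grows as $(N/\delta)^{0.467}$. With $\delta\propto\hbar$ and $N\propto1/\hbar$, that amounts to about $\hbar^{-0.93}$ cells. Equation (2) requires $O(\log^2(1/\hbar))$.

## VI. CONCLUSIONS

For analytic horseshoes, the homoclinic actions up to length $N$ are fixed to tolerance $\delta$ by of order $\log^2(N/\delta)$ short orbits, or $\log^3(N/\delta)$ bits. Both orders are sharp on every analytic neighborhood of a horseshoe, once $N\ge C\log(N/\delta)$. The algebraic growth in Eq. (1) is thus a cost of truncating the area expansion, and the actions themselves contain much less information.

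The result has definite limits. Long actions are recovered by fitting a map to the table rather than by a closed formula, and no bound on the cost of the fit is claimed. The constants have not been evaluated, so Eq. (1) may remain preferable at moderate precision. Pruned tangles and more degrees of freedom are not treated.

## APPENDIX A: BOUNDED DISTORTION

The set $\Lambda$ is also hyperbolic for the holomorphic extension of $M$. The stable manifold theorem therefore gives complex local manifolds of uniform size, depending continuously on the point and the map. An affine canonical change aligns their tangents at $z$ with the axes. A shear of $p$ then straightens $U_z$, and a shear of $q$ straightens $S_z$ without moving $U_z$. These are the charts of Sec. II.

In the charts along the orbit of $y$, the axis $p=0$ is invariant. One iteration therefore multiplies $p$ by $\lambda[1+O(|q|+|p|)]$, where $\lambda$ is the stable multiplier at the center.

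Suppose the pasts of $y$ and $y'$ agree for exactly $j$ symbols, and follow a point of $U_{y'}$ backward. After $i$ steps it is within $C(\theta^i+\theta^{j-i})$ of $M^{-i}y$. If $r_0$ is small, it remains in the charts for $i\le j-j_0$, with $j_0$ fixed.

At the last of these steps $|p|\asymp1$. Otherwise, $j_0+1$ steps earlier still, the point would be close to the local unstable manifolds of two points with different present symbols, and these are a definite distance apart.

The corrections to the multipliers have a bounded sum, so initially $|p|\asymp\lambda_j(y)$. Changing to the chart at $z$ costs a bounded factor, which proves Eq. (4). Summing the Hölder continuous function $\log\|DM|_{E^s}\|$ along two orbits shows that $\lambda_j$ depends only on the last $j$ symbols, up to bounded factors.

## APPENDIX B: HORSESHOES WITH EQUAL ACTIONS

This appendix shows that if all homoclinic actions of two analytic horseshoes agree, then $\Psi$ extends to a holomorphic canonical conjugacy near $\Lambda$. It is the analytic counterpart of the result in [10], and its first step follows the area argument of [10,11].

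Use canonical charts at $z$ and $\Psi(z)$. Let $(t,0)$ and $(0,s)$ be points of $\Lambda$, with images $(\tilde t,0)$ and $(0,\tilde s)$. By Eq. (4) and Cauchy's estimate, they span a parallelogram of signed area $ts[1+O(|t|+|s|)]$. By Eq. (8) and the density of homoclinic points, corresponding parallelograms have equal areas. Thus

$$\frac{\tilde t}{t}\,\frac{\tilde s}{s}=1+O(|t|+|s|+|\tilde t|+|\tilde s|).$$

Since $t$ and $s$ tend to zero independently, $\tilde t/t$ has a nonzero limit $\beta(z)$, and $\tilde s/s\to1/\beta(z)$. Taking $t$ of a fixed small order of magnitude shows that $|\beta|\asymp1$. Hence $\tilde t=\beta t+O(t^2)$ uniformly in $z$.

Let $\chi_j$ and $\tilde\chi_j$ be the unstable multipliers over the $j$ steps ending at $z$ and $\Psi(z)$. The chain rule gives $\beta(z)\chi_j=\tilde\chi_j\beta(M^{-j}z)$. In the coordinates along the unstable axes, define

$$h_j(t)=\tilde M^j\big(\beta(M^{-j}z)\,M^{-j}(t)\big).$$

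By Koebe's distortion and one-quarter theorems, these maps are defined and uniformly bounded on a disc of fixed radius. On $\Lambda$ they differ from $\Psi$ by $O(|\tilde\chi_j|\,|\chi_j|^{-2})$, which tends to zero. A subsequence therefore converges to a holomorphic extension of $\Psi$ along $U_z$. The same holds along $S_z$.

The derivation of Eq. (20) requires only that the maps on the curves be bounded and approximate $\Psi$. It now applies for every large $i$, so the $H^{(i)}$ converge near $z$ to a holomorphic extension $H$ of $\Psi$.

By the uniqueness property of Sec. IV B, these extensions agree near $\Lambda$ and are real. The identities $H\circ M=\tilde M\circ H$ and $\det DH=\beta\cdot\beta^{-1}=1$ hold on $\Lambda$, and hence near it. Finally, $H$ is locally invertible and is injective on the compact set $\Lambda$, so it is injective on a neighborhood of $\Lambda$.

## REFERENCES

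[1] M. C. Gutzwiller, J. Math. Phys. **12**, 343 (1971).

[2] S. Tomsovic and E. J. Heller, Phys. Rev. E **47**, 282 (1993).

[3] J. Li and S. Tomsovic, *Exact decomposition of homoclinic orbit actions in chaotic systems: Information reduction*, arXiv:1807.03029.

[4] J. Li and S. Tomsovic, *Homoclinic orbit expansion of arbitrary trajectories in chaotic systems: classical action function and its memory*, arXiv:2009.12224.

[5] S. Katok, Ergod. Th. Dynam. Sys. **10**, 367 (1990); S. Gouëzel and T. Lefeuvre, Anal. PDE **14**, 301 (2021).

[6] J. DeWitt, S. Durham, J. Marshall Reber, and T. A. O'Hare, *A finite Livshits theorem and local length spectrum rigidity*, arXiv:2609.23762.

[7] K. Butt, *Approximate control of the marked length spectrum by short geodesics*, arXiv:2210.15101.

[8] T. A. O'Hare, *Finite periodic data rigidity for two-dimensional area-preserving Anosov diffeomorphisms*, arXiv:2409.05857.

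[9] H. H. Rugh, Nonlinearity **5**, 1237 (1992).

[10] A. Florio and M. Leguil, *Smooth conjugacy classes of 3D Axiom A flows*, arXiv:2010.04120.

[11] J.-P. Otal, Ann. Math. **131**, 151 (1990).

[12] R. de la Llave, Ergod. Th. Dynam. Sys. **17**, 649 (1997).

[13] J. Siciak, Ann. Polon. Math. **22**, 145 (1969).

[14] J.-L. Journé, Rev. Mat. Iberoam. **4**, 187 (1988).

[15] M. Nicol and A. Török, Math. Phys. Electron. J. **13**, paper 6 (2007).

[16] A. Katok and B. Hasselblatt, *Introduction to the Modern Theory of Dynamical Systems* (Cambridge University Press, 1995).

[17] R. S. MacKay, J. D. Meiss, and I. C. Percival, Physica D **13**, 55 (1984).

[18] A. Weil, Math. Ann. **111**, 178 (1935).

[19] J. Siciak, Trans. Am. Math. Soc. **105**, 322 (1962).

[20] R. Devaney and Z. Nitecki, Commun. Math. Phys. **67**, 137 (1979).
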